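\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sm}{\mathcal{S}_\mu}
\newcommand{\pf}{\noindent\textbf{Proof. }}
\newcommand{\eop}{\hfill$\blacksquare$\medskip}

\title{Injectivity and Stability of the Attenuated Star Transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The attenuated star transform integrates a source along finitely many rays with a common vertex, using the exponential weight produced by a known attenuation $\mu(x)$. We prove that in the plane it is injective for every choice of directions and non-zero real weights, and for every smooth attenuation that is positive on the support of the source. In particular the symmetric stars, which have a kernel when $\mu=0$, become invertible. We obtain a two-sided stability estimate and the exact loss of derivatives. In higher dimensions the estimate holds for every star and an open dense set of positive attenuations, and for generic weights injectivity holds for all bounded attenuations. We also invert V-line and conical transforms with non-constant weights, and prove Conflitti's conjecture on elementary symmetric polynomials.
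\end{abstract}

\section{Introduction}

The star transform was introduced by Zhao, Schotland and Markel \cite{ZSM} as a model of single-scattering tomography. It contains the V-line, or broken ray, transform \cite{AL1,AMZ,FMS,KK} as the case of two rays. Ambartsoumian and Latifi Jebelli \cite{AL} reduced it to the Radon transform and showed that it is invertible exactly when the star is not symmetric. Together with Auel they later treated higher dimensions by means of a dual differential operator with constant coefficients \cite{AAL}.

In emission imaging, particles are absorbed on their way from the source to the scattering site, so the integrals carry a non-constant weight. For integrals over lines the corresponding problem was solved by Arbuzov, Bukhgeim and Kazantsev \cite{ABK} and by Novikov \cite{Nov}. For trajectories with a vertex inside the support, it was pointed out in \cite[Section 7]{AL} that an inversion formula was missing even for two rays. The works on attenuated V-line and conical transforms with fixed directions that we know, such as \cite{GM,LL}, take $\mu$ constant. Perturbed weights in related problems of Volterra type are studied in \cite{BD}. We know of no earlier result for stars with three or more rays and variable $\mu$.

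The known methods for stars rely on translation invariance, which a variable attenuation destroys. What remains is a unique continuation problem for a first order system. Its characteristics may be real or complex and of any multiplicity, and for a symmetric star every direction is characteristic. Carleman's theorem \cite{Car} covers simple characteristics. With multiple characteristics, even an elliptic equation with smooth coefficients can have a compactly supported solution \cite{Pl}.

This paper shows that in the plane no such degeneracy affects uniqueness. \emph{Every} star transform with a smooth positive attenuation is injective, with no smallness or analyticity assumption. Moreover, the Sobolev norm of the data is equivalent to an explicit norm of the source which does not depend on $\mu$. Two ideas enter the proof. First, the symbol of the transform is a harmonic function of the frequency and the attenuation jointly. This restricts how fast its zeros can move when the attenuation changes. Second, we apply a maximum principle to the Fourier--Laplace transform of the source. Near a maximum the attenuation can be frozen, and one can divide by the symbol. The tools come from the theory of operators of constant strength \cite[Chapters 10 and 13]{H2}, from Malgrange's division lemma \cite[Section 7.3]{H1}, and from the convex weights of Tr\`eves \cite{Tr}.

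Section \ref{s:def} contains the definitions, and Section \ref{s:sym} studies the symbol. The main theorem is proved in Section \ref{s:inj}, and Section \ref{s:sing} computes the loss of derivatives. Section \ref{s:high} treats higher dimensions and rough attenuations. Section \ref{s:inv} gives inversion formulas for V-lines and cones. In Section \ref{s:conf} we prove the conjecture of Conflitti, one case of which was settled in \cite{AL}. Section \ref{s:rem} collects remarks and open questions.

\section{Definitions}\label{s:def}

A \textbf{star} in $\R^n$, $n\ge2$, consists of distinct unit vectors $\gamma_1,\dots,\gamma_m$ and non-zero real weights $c_1,\dots,c_m$. It is \textbf{symmetric} if its rays come in opposite pairs with equal weights. Unless stated otherwise, $\mu\in C_c^\infty(\R^n)$ is real.

\begin{definition}
The \textbf{attenuated divergent beam and star transforms} are
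\[
\mathcal X^\mu_\gamma f(x)=\int_0^\infty f(x+t\gamma)\,e^{-\int_0^t\mu(x+t'\gamma)\,dt'}\,dt,
\qquad \Sm f=\sum_{j=1}^m c_j\,\mathcal X^\mu_{\gamma_j}f .
\]
\end{definition}

Since $\mathcal X_\gamma^\mu f=e^{-h}\mathcal X^0_\gamma(e^hf)$ with $h=\mathcal X_\gamma^0\mu$, these operators act on compactly supported distributions. Put $\partial_\gamma=\gamma\cdot\nabla$, $L_j=\mu-\partial_{\gamma_j}$, $u_j=\mathcal X^\mu_{\gamma_j}f$ and $g=\Sm f$. Then
\begin{equation}\label{system}
L_ju_j=f,\qquad \sum_j c_ju_j=g .
\end{equation}

The source $f$ is supported in a compact subset $K$ of an open ball $D_1$. Hence $u_j$ is supported in $\Omega_j=\overline{D_1}-[0,\infty)\gamma_j$. As in \cite{AL}, the data are known on a larger ball $D_2$. We take any open ball containing $\overline{D_1}$ and the compact sets $\Omega_i\cap\Omega_j$, $i\ne j$. The space $H^q(D_2)$ consists of restrictions of elements of $H^q(\R^n)$.

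We write $\zeta=\xi+i\eta\in\C^n$ and $\hat f(\zeta)=\langle f,e^{-ix\cdot\zeta}\rangle$. A norm without a subscript is the $L^2$ norm in $\xi$. The sign $\asymp$ means that the ratio of the two sides lies between positive constants.

\begin{definition}
Let $z_j=\nu-i\gamma_j\cdot\zeta$, where $\nu$ is a scalar. The \textbf{symbol} of the star is
\[
W(\zeta,\nu)=\sum_j\frac{c_j}{z_j}=\frac{Q(\zeta,\nu)}{z_1\cdots z_m},\qquad Q=\sum_jc_j\prod_{i\ne j}z_i .
\]
Its \textbf{strength} $k$ and the associated norms are
\[
k(\xi)=\max_{\xi'\in\R^n,\ |\xi'|\le1}|W(\xi+\xi',1)|,\qquad \|f\|_{k,q}=\big\|(1+|\xi|)^q\,k\,\hat f\,\big\| .
\]
\end{definition}

The function $k$ is bounded. We also set
\[
w_l(\zeta)=\sum_j\frac{c_j}{(\gamma_j\cdot\zeta)^l},\qquad \rho(\zeta)=1+\min_j|\gamma_j\cdot\zeta| ,
\]
and write $w_l^J$ when the sum is restricted to $j\in J$. Note that $W(\zeta,0)=iw_1(\zeta)$ and $\partial_\nu W(\zeta,0)=w_2(\zeta)$.

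\section{The Symbol of the Attenuated Star Transform}\label{s:sym}

In this section $n$ is arbitrary and $\mu>0$ on $K$. Fix a compact interval $I\subset(0,\infty)$ whose interior contains $1$ and $\mu(K)$. Fix also a smooth function $\tilde\mu:\R^n\to I$ that equals $\mu$ near $K$ and is constant outside a compact set.

\subsection{The Strength Does Not Depend on the Attenuation}

For $R\ge1$ let
\[
\Lambda_R(\zeta,\nu)=\frac{\max\{|Q(\zeta+\zeta',\nu)|:\ \zeta'\in\C^n,\ |\zeta'|_\infty\le R\}}{\prod_j(1+|\gamma_j\cdot\zeta|)} .
\]
Because $\deg Q\le m-1$, we have $\Lambda_R\le\Lambda_{tR}\le Ct^{m-1}\Lambda_R$ for $t\ge1$, and
\begin{equation}\label{temp}
\Lambda_R(\zeta+\zeta',\nu)\le C(1+|\zeta'|/R)^{2m}\Lambda_R(\zeta,\nu)\qquad\text{if }R\le\rho(\zeta+\zeta').
\end{equation}

\begin{lemma}\label{l:low}
For $\zeta\in\C^n$, $\nu\in I$ and $R\ge1$ we have $\Lambda_R(\zeta,\nu)\ge c\,\rho(\zeta)^{-m-1}$.
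\end{lemma}

\pf Suppose the minimum defining $\rho=\rho(\zeta)$ is attained at $j=1$. The hyperplane $z_1=0$ contains a point $\zeta_*$ within distance $C\rho$ of $\zeta$, and on this hyperplane $Q=c_1\prod_{j>1}z_j$. Choose a real unit vector $e\perp\gamma_1$ with $\gamma_j\cdot e\neq0$ whenever $\gamma_j\ne\pm\gamma_1$.

Consider the circle $\zeta_*+te$, $t\in\C$, $|t|=\rho$. By Jensen's formula, the geometric mean of $|z_j|$ on it is $\max\{|z_j(\zeta_*)|,\rho|\gamma_j\cdot e|\}$. If $\gamma_j\ne\pm\gamma_1$, this is at least $c(1+|\gamma_j\cdot\zeta|)$. If $\gamma_j=-\gamma_1$, it equals $2\nu$. Hence $\Lambda_{C\rho}\ge c\rho^{-2}$, and so $\Lambda_1\ge c\rho^{-m-1}$. \eop

The next lemma uses that the $\gamma_j$ are unit vectors and that the weights are real.

\begin{lemma}\label{l:str}
For $\xi\in\R^n$ and $\nu\in I$ we have $\Lambda_1(\xi,\nu)\asymp k(\xi)$. Moreover $k\asymp1$ on sets where $\rho$ is bounded, and for large $\rho(\xi)$
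\begin{equation}\label{kw}
k(\xi)\asymp\max_{|\xi'|\le1}\big(|w_1|+|w_2|\big)(\xi+\xi').
\end{equation}
\end{lemma}

\pf Norms on polynomials of bounded degree are equivalent. So $\Lambda_1(\xi,\nu)$ is comparable to $k_\nu(\xi)=\max_{|\xi'|\le1}|W(\xi+\xi',\nu)|$, with $\xi'$ real. Where $\rho$ is bounded, Lemma \ref{l:low} gives $k_\nu\asymp1$.

For real arguments,
\[
(\Delta_\xi+\partial_\nu^2)W=0,\qquad W(\xi,-\nu)=-\overline{W(\xi,\nu)} .
\]
Let $\mathcal H$ be the real vector space of polynomials of degree at most $m$ with these two properties. It contains the Taylor polynomial $H_\xi$ of degree $m$ of $W(\xi+\cdot\,,\cdot)$ at the origin. As $\rho(\xi)\to\infty$,
\begin{equation}\label{taylor}
W(\xi+\zeta,\nu)=H_\xi(\zeta,\nu)+O(\rho(\xi)^{-m-2})
\end{equation}
on bounded subsets of $\C^{n+1}$. By Lemma \ref{l:low}, the error is negligible compared with $k_\nu(\xi)$, uniformly for $\nu\in I$.

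We claim that $\max_{|\xi'|\le1}|H(\xi',\nu_0)|$ is a norm on $\mathcal H$ for each $\nu_0>0$. If it is zero, then $H$ vanishes on both hyperplanes $\nu=\pm\nu_0$. By Schwarz reflection $H$ is periodic in $\nu$. Being a polynomial, it is independent of $\nu$, and therefore zero.

These norms depend continuously on $\nu_0$. For $\nu_0\in I$ they are thus uniformly equivalent to the norm $\max_{|\xi'|\le1}(|H|+|\partial_\nu H|)(\xi',0)$ given by the Cauchy data. Together with \eqref{taylor}, this proves the lemma. \eop

By Lagrange interpolation in $\nu$, the bound $\Lambda_1(\xi,\nu)\le Ck(\xi)$ extends to bounded sets of complex $\nu$. Cauchy's inequalities then give
\begin{equation}\label{derW}
|\partial_\nu^l\partial_\zeta^\alpha W(\xi+i\eta,\nu)|\le C\,k(\xi),\qquad \nu\in I,
\end{equation}
for all $l,\alpha$ and each fixed $\eta$ with $-\gamma_j\cdot\eta\notin I$ for all $j$.

\subsection{A Fourier Relation}

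We need an elementary bound for amplitudes that depend on $x$.

\begin{lemma}\label{l:mult}
Let $r\ge1$ and $x_0\in\R^n$. Let $\omega>0$ satisfy $\omega(\xi+\xi')\le C_0(1+|\xi'|/r)^{P_0}\omega(\xi)$, and suppose that for all $\beta$
\[
|\partial_x^\beta b(x,\xi)|\le C_\beta\,\omega(\xi)\,r^{|\beta|}(1+r|x-x_0|)^{P}.
\]
If $P=-n-1$, then $\|\langle f,b\,e^{-ix\cdot\xi}\rangle\|\le C\|\omega\hat f\|$. For any $P$ and compactly supported $f$,
\begin{equation}\label{mult}
\|\langle f,b\,e^{-ix\cdot\xi}\rangle\|\le C\sum_{\kappa\in\{\pm1\}^n}e^{-r\kappa\cdot x_0}\,\|\omega\,\hat f(\cdot+ir\kappa)\| .
\end{equation}
Here $C$ depends only on $n,P,P_0,C_0$ and finitely many $C_\beta$.
\end{lemma}

\pf If $P=-n-1$, Fourier inversion in $x$ gives
\begin{equation}\label{kernel}
\langle f,b\,e^{-ix\cdot\xi}\rangle=\int \check b(\xi',\xi)\hat f(\xi+\xi')\,d\xi',\qquad
|\check b|\le \frac{C_{P'}\,\omega(\xi+\xi')}{r^{n}(1+|\xi'|/r)^{P'}}
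\end{equation}
for every $P'$. Young's inequality gives the first claim. For \eqref{mult}, divide $b$ and multiply $f$ by $\sum_\kappa e^{r\kappa\cdot(x-x_0)}$. \eop

Take $r=1$, and let $b$ be $\omega(\xi)e^{x\cdot(\eta'-\eta)}$ times a cutoff. For $f$ supported in $K$ and any bounded open $U\supset K$ we obtain
\begin{equation}\label{shift}
\|\omega\hat f(\cdot+i\eta')\|\le C(1+|\eta'-\eta|)^C\,e^{\sup_U x\cdot(\eta'-\eta)}\,\|\omega\hat f(\cdot+i\eta)\| .
\end{equation}

Call $\eta$ \textbf{admissible} if $|\gamma_j\cdot\eta|\ge2(1+\max|\mu|+\max I)$ for all $j$. Then the real part of $z_j(\zeta,\mu(x))$ has constant sign and modulus at least $1$. Integration along a half-line therefore inverts $\partial_{\gamma_j}+z_j(\zeta,\mu(x))$ on functions with bounded derivatives, with bounds uniform in $\zeta$. Let $a_j(x,\zeta)$ be the bounded solution of
\[
\big(\partial_{\gamma_j}+z_j(\zeta,\mu(x))\big)a_j=1,
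\]
and define
\[
a=\sum_jc_ja_j,\qquad Tf(\zeta)=\langle f,a(\cdot,\zeta)e^{-ix\cdot\zeta}\rangle .
\]
The following lemma replaces the relation between the star and Radon transforms found in \cite{AL}.

\begin{lemma}\label{l:rel}
Let $f$ be supported in $K$, let $g=\Sm f$, and let $\eta$ be admissible.

(a) $Tf(\zeta)=\langle g,b(\cdot,\zeta)e^{-ix\cdot\zeta}\rangle$, where $b(\cdot,\zeta)$ ranges over a bounded subset of $C_c^\infty(D_2)$. In particular,
\[
\big\||\zeta|^q\,Tf(\cdot+i\eta)\big\|\le Ce^{C|\eta|}\|g\|_{H^q(D_2)} .
\]

(b) There are $p_{l\alpha}\in C_c^\infty(\R^n)$ and a function $e$ with $|\partial_x^\beta e|\le C_\beta\rho(\zeta)^{-m-2}$ on $\R^n$, such that for $x$ near $K$
\begin{equation}\label{exp}
a(x,\zeta)=W(\zeta,\tilde\mu(x))+\sum_{1\le l\le|\alpha|\le m+1}p_{l\alpha}(x)\,(\partial_\nu^l\partial_\zeta^\alpha W)(\zeta,\tilde\mu(x))+e(x,\zeta).
\end{equation}

(c) $\|\Sm f\|_{H^q(D_2)}\le C\|f\|_{k,q}$ for every $q\in\R$.
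\end{lemma}

\pf (a) Choose $\chi\in C_c^\infty(D_2)$ equal to $1$ near $\overline{D_1}$ and near all $\Omega_i\cap\Omega_j$, $i\neq j$. On $\operatorname{supp}\nabla\chi$ the sets $\Omega_j$ are disjoint, so there each $u_j$ can be read off from $g$. Thus there are fixed $\chi_j\in C_c^\infty(D_2)$ with
\begin{equation}\label{cut}
L_j(\chi u_j)=f+\chi_jg .
\end{equation}
The transpose of $L_j$ maps $a_je^{-ix\cdot\zeta}$ to $e^{-ix\cdot\zeta}$. Pair \eqref{cut} with $c_ja_je^{-ix\cdot\zeta}$ and sum over $j$. This gives the identity with $b=\chi-\sum c_j\chi_ja_j$. The estimate follows from Lemma \ref{l:mult}.

(b) With $z_j=z_j(\zeta,\mu(x))$, let $A_t=(-z_j^{-1}\partial_{\gamma_j})^tz_j^{-1}$. Then
\[
(\partial_{\gamma_j}+z_j)\sum_{t=0}^{m+1}A_t=1+\partial_{\gamma_j}A_{m+1}.
\]
Hence $a_j-\sum A_t$ and all its $x$-derivatives are $O(\rho^{-m-2})$. By induction, $A_t$ for $t\ge1$ is a universal linear combination of terms
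\[
z_j^{-1-t-l}\prod_{i=1}^l\partial_{\gamma_j}^{t_i}\mu,\qquad t_i\ge1,\quad t_1+\dots+t_l=t .
\]
The product is a form of degree $t\ge l$ in $\gamma_j$, whose coefficients do not depend on $j$. For $|\alpha|=t$, the function $\gamma_j^\alpha z_j^{-1-t-l}$ is a constant multiple of $\partial_\nu^l\partial_\zeta^\alpha z_j^{-1}$. Multiplying by $c_j$ and summing gives \eqref{exp}, since $\mu=\tilde\mu$ near $K$.

(c) Let $\chi'\in C_c^\infty$ equal $1$ on $D_2$. Then $\widehat{\chi'u_j}(\xi)=\langle f,a_j'e^{-ix\cdot\xi}\rangle$, where $a_j'$ solves $(\partial_{\gamma_j}+z_j)a'_j=\chi'$ and vanishes far out in the direction $-\gamma_j$. For large $|\gamma_j\cdot\xi|$, repeat the expansion in (b), starting from $\chi'/z_j$. For bounded $\gamma_j\cdot\xi$, both $a_j'$ and the $A_t$ have bounded derivatives near $K$. So $\sum c_ja_j'$ has the form \eqref{exp} near $K$, with $\zeta=\xi$. By \eqref{derW} and Lemma \ref{l:low}, all its $x$-derivatives are $O(k(\xi))$. Now apply Lemma \ref{l:mult}. \eop

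\section{Injectivity of the Attenuated Star Transform}\label{s:inj}

\begin{theorem}\label{t:main}
Consider any star in $\R^2$, and let $\mu\in C_c^\infty(\R^2)$ be positive on $K$. Then every distribution $f$ supported in $K$ is determined by the restriction of $\Sm f$ to $D_2$. For each $q\in\R$ there is $C$ such that
\begin{equation}\label{main}
C^{-1}\|f\|_{k,q}\le\|\Sm f\|_{H^q(D_2)}\le C\|f\|_{k,q}
\end{equation}
for all $f\in H^q(\R^2)$ supported in $K$.
\end{theorem}

The upper bound is Lemma \ref{l:rel}(c). The lower bound implies injectivity, because every compactly supported distribution lies in some $H^q$. Its proof requires two lemmas about the zeros of $Q$.

\subsection{Zeros of the Symbol}

The polynomial $Q$ is homogeneous, and it is non-zero by Lemma \ref{l:low}. Remove from it the largest power of $\nu$. After a generic rotation, the first coordinate of each $\gamma_j$ is non-zero and
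\[
Q(\zeta,\nu)=c\,\nu^{m-1-m'}\prod_{l=1}^{m'}\big(\zeta_1-\sigma_l(\zeta_2,\nu)\big),\qquad |\sigma_l|\le C(|\zeta_2|+|\nu|).
\]
We show that a root can move quickly with $\nu$ only if it is far from the real axis.

\begin{lemma}\label{l:roots}
There is a complex neighborhood $I'$ of $I$ with the following property. For real $\xi_2$ of large modulus, the roots can be labeled so as to be holomorphic on $\{|\zeta_2-\xi_2|\le|\xi_2|/2\}\times I'$. On this set, for every $\nu_0\in I$,
\[
|\partial_{\zeta_2}\sigma_l|\le C,\qquad |\partial_\nu\sigma_l|\le C\big(1+|\operatorname{Im}\sigma_l(\xi_2,\nu_0)|\big).
\]
\end{lemma}

\pf Let $t=\pm\zeta_2$, with the sign of $\xi_2$. By homogeneity and Puiseux's theorem, $\sigma_l/t$ is a convergent series in non-negative fractional powers of $\nu/t$. Thus
\[
\sigma_l=\beta_lt+\alpha_l\,t^{1-b_l}\nu^{b_l}(1+o(1)),\qquad b_l>0,
\]
where $\alpha_l=0$ if the series is constant. Termwise differentiation gives $|\partial_{\zeta_2}\sigma_l|\le C$ and $|\partial_\nu\sigma_l|\le C|\alpha_l||t|^{1-b_l}$. The lemma follows unless, for some $l$, we have
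\[
\beta_l\in\R,\qquad \alpha_l\in\R\setminus\{0\},\qquad b=b_l<1 .
\]

Suppose this happens. Put $X=\alpha_l$ and consider the real points $\xi(t)=(\beta_lt+Xt^{1-b},\pm t)$ as $t\to+\infty$. Taking the leading term of each factor of $Q$, we find exponents $e_1,e_2,e_3$ and $c'\ne0$ such that
\[
t^{-e_1}Q(\xi(t)+\zeta',\nu)\longrightarrow c'\,\nu^{e_2}X^{e_3}\prod_i(X-\alpha_i\nu^{b}),
\]
uniformly for $|\zeta'|_\infty\le1$. The product is over those $i$ with $\beta_i=\beta_l$, $b_i=b$ and $\alpha_i\ne0$. The limit vanishes at $\nu=1$, and it vanishes for only finitely many $\nu\in I$. Hence $\Lambda_1(\xi(t),1)/\Lambda_1(\xi(t),\nu)\to0$ for some $\nu\in I$. This contradicts Lemma \ref{l:str}. \eop

\begin{lemma}\label{l:key}
There are $\varepsilon\in(0,1)$, $s_0$ and $C$ with the following property. Let $\zeta=\xi+i\eta$, where $\eta=(s,v)$, $s\ge s_0$ and $|v|\le\varepsilon s$. Let $\theta=\eta/s$, $\nu\in I$ and $1\le R\le\varepsilon s$. Then:

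(a) $\Lambda_R(\zeta,\nu+\nu')\le C(1+|\nu'|s/R)^m\Lambda_R(\zeta,\nu)$ for all $\nu'\in\C$.

(b) For every entire function $F$ of one variable,
\[
\Lambda_R(\zeta,\nu)\,|F(0)|\le CR^{-2}\int_{|z|\le R}|W(\zeta+z\theta,\nu)F(z)|\,dA(z).
\]
\end{lemma}

\pf Take $\varepsilon$ so small that $|\gamma_j\cdot\eta|\ge cs$ for all $j$, and that $I'$ contains the closed $\varepsilon$-neighborhood of $I$. We will find a number $\Pi$, and a set of ``good'' radii in $[R/2,R]$ of measure at least $R/4$, such that
\begin{align}
|Q(\zeta+\zeta',\nu+\nu')|&\le C\Pi &&\text{if } |\zeta'|_\infty\le R,\ |\nu'|\le R/s,\label{up}\\
|Q(\zeta+z\theta,\nu)|&\ge c\Pi &&\text{if } |z|\text{ is good}.\label{down}
\end{align}
These bounds give (a) for $|\nu'|\le R/s$, and then for all $\nu'$ because $Q$ is a polynomial. They give (b) by the mean value inequality for $|F|$ on the good circles.

Fix $\varepsilon_1>0$ such that, for large $s$, all $|\sigma_l|\le s/2$ when $|\zeta_2|\le2\varepsilon_1s$ and the second argument lies in $I'$. Require $\varepsilon\le\min(\varepsilon_1,1)/4$. If $|\xi_2|\le\varepsilon_1s$, every root factor in \eqref{up} and \eqref{down} is comparable to $|\zeta_1|$. Then we take $\Pi=|\zeta_1|^{m'}$, and all radii are good.

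If $|\xi_2|>\varepsilon_1s$, Lemma \ref{l:roots} applies. Put
\[
d_l=|\zeta_1-\sigma_l(\zeta_2,\nu)|,\qquad \Pi=\prod_l(R+d_l).
\]
We have $|\operatorname{Im}\sigma_l(\xi_2,\nu)|\le C(s+d_l)$. So the shifts in \eqref{up} move $\sigma_l$ by at most $CR+C(s+d_l)R/s\le C(R+d_l)$, which proves \eqref{up}.

Call $t\in[R/2,R]$ good if $|t-d_l|\ge R/(8m)$ for all $l$. Then $|t-d_l|\ge(R+d_l)/(24m)$. For $|z|=t$,
\[
|\zeta_1+z-\sigma_l(\zeta_2+zv/s,\nu)|\ge|t-d_l|-C\varepsilon R\ge c(R+d_l),
\]
provided $\varepsilon$ is small. This proves \eqref{down}. \eop

\subsection{Proof of the Main Result}

\noindent\textbf{Proof (of Theorem \ref{t:main}).}
Translate so that $K\subset U=\{1<x_1<\ell,\ |x_2|<\ell\}$ for some $\ell$, and let $A=\max\{\ell^2,2(\ell+1)/\varepsilon\}$. We use a parameter $\lambda\ge5$, and a parameter $\tau$ that is large in terms of $\lambda$. The constants $C$ below depend on neither. On the set
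\[
\Gamma=\{\eta=(s,v):\ s\ge\tau,\ |v|\le\varepsilon s\}
\]
define
\begin{gather*}
\Phi(\eta)=\frac s\lambda\log\frac s\tau+\frac{Av^2}{s},\qquad \nu_\eta=\tilde\mu(\nabla\Phi(\eta)),\\
\omega_\eta(\xi)=|\xi+i\eta|^q\,\Lambda_{\sqrt{\lambda s}}(\xi+i\eta,\nu_\eta),\qquad
N(\eta)=e^{-\Phi(\eta)}\|\omega_\eta\hat f(\cdot+i\eta)\| .
\end{gather*}
By \eqref{temp} and Lemma \ref{l:str}, the weights $\omega_\eta$ and $(1+|\xi|)^qk$ agree up to a factor $Cs^C$. Since $\Phi$ grows faster than linearly, \eqref{shift} shows that $M=\sup_\Gamma N$ is finite. It also gives $\|f\|_{k,q}\le C_{\lambda,\tau}N(\tau,0)$. By Lemma \ref{l:rel}(a),
\[
G:=\sup_{\eta\in\Gamma} e^{-\Phi(\eta)}\big\||\zeta|^qTf(\cdot+i\eta)\big\|\le C_{\lambda,\tau}\|\Sm f\|_{H^q(D_2)} .
\]
So it is enough to prove $M\le CG$ for one choice of $\lambda,\tau$ independent of $f$. Assume $M>0$, and fix $\eta=(s,v)\in\Gamma$ with $N(\eta)>M/2$.

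\medskip\noindent\emph{Step 1: $\eta$ is far from the boundary of $\Gamma$.} By \eqref{shift},
\begin{align*}
N(s,v)&\le Cs^Ce^{\ell|v|-Av^2/s}N(s,0),\\
N(s,0)&\le Cs^Ce^{-s+\Phi(2s,0)-\Phi(s,0)}N(2s,0).
\end{align*}
The first exponent is always at most $s/4$, and it is at most $-\varepsilon s/2$ if $|v|\ge\varepsilon s/2$. The second is at most $-s/2$ if $s\le2\tau$. In either case $N(\eta)<M/2$ for large $\tau$. Hence $s>2\tau$ and $|v|<\varepsilon s/2$.

\medskip\noindent\emph{Step 2: bounds near $\eta$.} Put
\[
r=\sqrt s,\qquad R=\sqrt\lambda\,r,\qquad \theta=\eta/s,\qquad x_0=\nabla\Phi(\eta).
\]
Consider $\eta'=\eta+y\theta+\eta''$ with $y\in[-R,R]$ and $|\eta''|_\infty\le r$. For large $\tau$ these points lie in $\Gamma$, and their first coordinates are comparable to $s$. There the Hessian of $\Phi$ is $O(1/s)$. Along the ray through $\eta$ we have the better formula $\frac{d}{dt}\nabla\Phi(t\theta)=(1/(\lambda t),0)$. Moving first along this ray and then by $\eta''$, we get
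\begin{equation}\label{Phi}
|\nabla\Phi(\eta')-x_0|\le C/r,\qquad \Phi(\eta')\le\Phi(\eta)+x_0\cdot(\eta'-\eta)+C .
\end{equation}
In particular $|\nu_{\eta'}-\nu_\eta|\le CR/s$. By Lemma \ref{l:key}(a) and \eqref{temp},
\[
\omega_\eta(\xi)\le C\omega_{\eta'}(\xi+\xi')\qquad\text{for real }|\xi'|_\infty\le R .
\]
Let $E(\zeta')=\exp(ix_0\cdot\zeta'+x_0\cdot\eta-\Phi(\eta))$. Then $|E(\xi+i\eta)|=e^{-\Phi(\eta)}$, and $|E(\xi+i\eta')|\le Ce^{-\Phi(\eta')}$ by \eqref{Phi}. Write $\zeta=\xi+i\eta$ and $\zeta_z=\zeta+z\theta$. The definitions of $M$ and $G$ now give
\begin{equation}\label{near}
\|\omega_\eta\,(E\hat f)(\zeta_z+ir\kappa)\|\le CM,\qquad \big\||\zeta|^q(E\,Tf)(\zeta_z)\big\|\le CG,
\end{equation}
for all complex $|z|\le R$ and $\kappa\in\{\pm1\}^2$.

\medskip\noindent\emph{Step 3: freezing the attenuation.} Let $b_z(x,\xi)$ be the right side of \eqref{exp} at $\zeta_z$, minus $W(\zeta_z,\nu_\eta)$. Since $f$ is supported in $K$,
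\begin{equation}\label{frozen}
W(\zeta_z,\nu_\eta)\hat f(\zeta_z)=Tf(\zeta_z)-\langle f,b_ze^{-ix\cdot\zeta_z}\rangle .
\end{equation}
Write $\Lambda=\Lambda_R(\zeta,\nu_\eta)$. We have $|\tilde\mu(x)-\nu_\eta|\le C|x-x_0|$ and $s/R=\lambda^{-1/2}r$. Use Lemma \ref{l:key}(a) and Cauchy's inequalities, with radius $R$ in $\zeta$ and radius $R/s$ in $\nu$. On these polydiscs $|z_j|\asymp1+|\gamma_j\cdot\zeta|$, because $R/s$ is small. For $\nu$ between $\nu_\eta$ and $\tilde\mu(x)$ we obtain
\[
|\partial_\nu^l\partial_\zeta^\alpha W(\zeta_z,\nu)|\le C_{l\alpha}\,\lambda^{-(l+|\alpha|)/2}\,r^{\,l-|\alpha|}\,(1+r|x-x_0|)^m\Lambda .
\]

We apply this to the three parts of $b_z$. The difference $W(\zeta_z,\tilde\mu(x))-W(\zeta_z,\nu_\eta)$ is an integral of $\partial_\nu W$ over an interval of length at most $C|x-x_0|$. The terms of the sum in \eqref{exp} have $1\le l\le|\alpha|$. In both of these parts, each $x$-derivative raises $l$ by at most one. Finally, the derivatives of $e$ are $O(\Lambda/s)$ by Lemma \ref{l:low}. Therefore
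\[
|\partial_x^\beta b_z|\le C_\beta\,\lambda^{-1/2}\Lambda\,r^{|\beta|}(1+r|x-x_0|)^{m+1}.
\]
By \eqref{temp}, $\omega_\eta$ satisfies the hypothesis of Lemma \ref{l:mult} with uniform constants. Apply \eqref{mult} to the amplitude $\lambda^{1/2}|\zeta|^qb_z$ and the distribution $e^{x\cdot\eta-izx\cdot\theta}f$. With \eqref{near} and \eqref{frozen}, this yields
\[
\big\||\zeta|^q\,W(\zeta_z,\nu_\eta)\,(E\hat f)(\zeta_z)\big\|\le CG+C\lambda^{-1/2}M,\qquad|z|\le R .
\]

\medskip\noindent\emph{Step 4: division.} For each $\xi$, apply Lemma \ref{l:key}(b) to $F(z)=(E\hat f)(\zeta_z)$. Minkowski's inequality gives
\[
M/2<N(\eta)\le CG+C\lambda^{-1/2}M .
\]
Choose $\lambda$ with $C\lambda^{-1/2}\le1/4$, and then choose $\tau$. It follows that $M\le4CG$. \eop

Complete $L^2(K)$ in the norm $\|\cdot\|_{k,0}$. By \eqref{main}, $\Sm$ is bounded and bounded below as a map from this Hilbert space to $L^2(D_2)$. Denoting its adjoint by $\Sm^*$, we obtain a reconstruction for every star.

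\begin{corollary}\label{c:rec}
For small $\delta>0$ and $g=\Sm f$ we have
\[
f=\delta\sum_{l=0}^\infty(\mathrm{Id}-\delta\,\Sm^*\Sm)^l\,\Sm^*g,
\]
and the series converges geometrically in the norm $\|\cdot\|_{k,0}$.
\end{corollary}

\section{Singular Directions and the Loss of Derivatives}\label{s:sing}

Let $n=2$. In the terminology of \cite{AL}, the singular directions of Type 1 form the set $\mathcal Z_1$ of unit vectors orthogonal to some $\gamma_j$. Those of Type 2 are the zeros on $\mathbb S^1$ of the polynomial $w_1(\psi)\prod_j(\gamma_j\cdot\psi)$. In the presence of attenuation, $w_2$ matters as well.

Let $p_l=p_l(\psi)$ be the order of vanishing of $w_l|_{\mathbb S^1}$ at $\psi$. It is negative at a pole, and infinite if $w_l\equiv0$. Put
\[
d(\psi)=\begin{cases}\min\{1+p_1,\ 2+p_2\},&\psi\notin\mathcal Z_1,\\[1mm]
\max\Big\{1,\ 2-\dfrac{2}{p_1+2}\Big\},&\psi\in\mathcal Z_1,\end{cases}
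\qquad d=\max_{\psi}d(\psi).
\]
At each point of $\mathcal Z_1$, either $p_1=-1$ or $p_2=-2$. So $w_1$ and $w_2$ are not both identically zero, and $d$ is finite.

\begin{theorem}\label{t:loss}
Suppose $K$ has interior points and $\mu>0$ on $K$. The estimate $\|f\|_{L^2}\le C\|\Sm f\|_{H^q(D_2)}$ holds for all smooth $f$ supported in $K$ if and only if $q\ge d$.
\end{theorem}

\pf By \eqref{main}, the estimate holds exactly when $k(\xi)\ge c(1+|\xi|)^{-q}$. For necessity, test it on $\phi(x)e^{ix\cdot\xi}$ with a fixed $\phi$.

Let $\xi$ be large and lie in a narrow cone around $\psi$. Write $1+\operatorname{dist}(\xi,\R\psi)=|\xi|^{1-t}$ with $0<t\le1$. By Lemma \ref{l:str},
\[
k(\xi)\asymp|\xi|^{-1-tp_1}+|\xi|^{-2-tp_2},
\]
where a term with $p_l=\infty$ is omitted. The best exponent in this cone is therefore $\sup_t\min\{1+tp_1,2+tp_2\}$.

If $\psi\notin\mathcal Z_1$, the supremum is attained at $t=1$. If $p_1=-1$, it equals $1$. In the remaining case $p_1\ge0$ and $p_2=-2$, and it equals $2-2/(p_1+2)$. Finitely many such cones cover all directions. \eop

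For example, $d=1$ when there are no singular directions of Type 2. If all weights are positive, then $w_2>0$, and $d\le2$ for any arrangement of any number of rays.

\section{Higher Dimensions and Rough Attenuations}\label{s:high}

\subsection{Arbitrary Stars}

\begin{theorem}\label{t:high}
Consider any star in $\R^n$. The conclusions of Theorem \ref{t:main} hold in each of the following cases:

(a) $\mu$ is positive and real analytic near $K$;

(b) $K$ is a sufficiently small ball around a point where $\mu>0$.

\noindent For any fixed $K$ and $q$, estimate \eqref{main} holds on an open dense subset of the smooth attenuations that are positive on $K$.
\end{theorem}

The proof uses localization at infinity, as in the work of H\"ormander \cite{H2} and Gudmundsdottir \cite{Gu}. We need two classical facts about a distribution solution of a square homogeneous linear system; see \cite[Sections 8.3 and 8.6]{H1} for their scalar forms. If the coefficients are smooth, non-characteristic covectors do not belong to its wave front set. If they are analytic, and the solution vanishes on one side of a non-characteristic hyperplane, then it vanishes near that hyperplane (Holmgren's theorem).

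\medskip
\pf Fix an admissible $\eta$ with the following property for each non-empty set $J$ of rays. If $J$ is not symmetric then $w_1^J(\eta)\ne0$, and if it is symmetric then $w_2^J(\eta)\ne0$. This is possible because the functions in question have poles. We first prove
\begin{equation}\label{sup}
\sup_\xi k|\hat f|\le C\sup_\xi|Tf(\xi+i\eta)|
\end{equation}
for smooth $f$ supported in $K'$. In case (a), $K'$ is a compact neighborhood of $K$ near which $\mu$ is positive and analytic. In case (b), it is some closed ball around the given point.

Suppose \eqref{sup} fails. Then there are $f_l$ and $\xi_l$ with
\[
\sup k|\hat f_l|=1,\qquad k(\xi_l)|\hat f_l(\xi_l)|\ge\tfrac12,\qquad \sup|Tf_l(\cdot+i\eta)|\to0 .
\]
In case (b) we may take the supports shrinking to the point. The functions $h_l=k(\xi_l)e^{-ix\cdot\xi_l}f_l$ satisfy $|\hat h_l|\le C(1+|\xi|)^{2m}$ and $|\hat h_l(0)|\ge1/2$. A subsequence converges to a compactly supported distribution $h\ne0$. We pass to further subsequences as needed and distinguish two cases.

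\emph{Case 1: $\rho(\xi_l)\to\infty$.} By the proof of Lemma \ref{l:str}, $W(\xi_l+\zeta,\nu)/k(\xi_l)$ tends to a non-zero $H\in\mathcal H$. Passing to the limit in \eqref{exp}, we see that $h$ solves a homogeneous differential equation. Its principal symbol is $H^0(\zeta,\mu(x))$, where $H^0$ is the part of $H$ of highest degree in $\zeta$. Harmonicity gives $\partial_\nu^2H^0=0$. The symmetry then gives $H^0=iH_1(\zeta)+\nu H_2(\zeta)$ with real $H_1,H_2$. So some real direction $\theta$ is non-characteristic at every point near $K'$.

\emph{Case 2: $\gamma_j\cdot\xi_l$ converges for $j$ in a non-empty set $J$, and $|\gamma_j\cdot\xi_l|\to\infty$ otherwise.} The limits equal $\gamma_j\cdot\xi_*$ for some $\xi_*$, and $k(\xi_l)\asymp1$. The function $a_j$ depends on $\zeta$ only through $\gamma_j\cdot\zeta$, and it tends to zero as $|\gamma_j\cdot\zeta|\to\infty$. After replacing $h$ by $e^{ix\cdot\xi_*}h$, we obtain
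\[
\sum_{j\in J}c_j\langle h,a_je^{-ix\cdot\zeta}\rangle=0,\qquad\operatorname{Im}\zeta=\eta .
\]
Let $v_j$ be the solution of $L_jv_j=h$ that vanishes for large $x\cdot\eta$. The pairings above are $\hat v_j(\zeta)$, so $\sum_Jc_jv_j=0$. Use this relation to eliminate one unknown, and subtract one equation from the others to eliminate $h$. The result is a square homogeneous system. The direction $\theta=\eta$ is non-characteristic for it exactly when $w_1^J(\eta)\ne0$.

If $J$ is symmetric, use instead the sums $V_j=v_j+v_{j'}$ over opposite pairs. They satisfy
\[
(\mu-\partial_{\gamma_j}\mu^{-1}\partial_{\gamma_j})V_j=2h,
\]
because the operator on the left equals both $L_{j'}\mu^{-1}L_j$ and $L_j\mu^{-1}L_{j'}$. The same elimination gives a second order system, for which $\eta$ is non-characteristic since $w_2^J(\eta)\ne0$.

Both cases now lead to a contradiction. Under (a), Holmgren's theorem shows that $h$ vanishes near a point of $\operatorname{supp}h$ where $x\cdot\theta$ is maximal. Under (b), $\theta$ is absent from the wave front set of $h$, although $h\ne0$ is supported at a point. This proves \eqref{sup}. In case (b), let $K$ be a smaller concentric ball.

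To pass to $L^2$ we use Peetre's maximal function \cite{Pe},
\[
u^*(\xi_0)=\sup_\xi\,(1+|\xi-\xi_0|/L)^{-P}|u(\xi)|,\qquad P=n+1+|q| .
\]
Let $f\in H^q$ be supported in $K$, so that $(k\hat f)^*$ is finite. Fix $\phi\in C_c^\infty$ with $\hat\phi(0)=1$. For large $L$, the function with Fourier transform $\hat\phi((\xi-\xi_0)/L)\hat f(\xi)$ is smooth and supported in $K'$. Apply \eqref{sup} to it.

By \eqref{derW} and \eqref{exp}, $Tf(\cdot+i\eta)$ has the form \eqref{kernel} with $r=1$ and $\omega=k$. The values of $\hat\phi((\cdot-\xi_0)/L)$ at $\xi$ and $\xi+\xi'$ differ by at most
\[
CL^{-1}(1+|\xi'|)^{P+1}(1+|\xi+\xi'-\xi_0|/L)^{-P}.
\]
It follows that $k|\hat f|\le C(Tf)^*+CL^{-1}(k\hat f)^*$, with $C$ independent of $L$. Since $u^{**}=u^*$, the last term can be absorbed for large $L$. By Lemma \ref{l:rel}(a) and \eqref{kernel},
\[
k|\hat f|\le C(Tf)^*\le C_L\,(1+|\cdot|)^{-P}*|\hat g|
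\]
for any extension $g\in H^q(\R^n)$ of the data. Young's inequality gives \eqref{main}.

Density follows from (a) by polynomial approximation. For openness, replace $\mu$ by $\mu+t\mu'$ in the proof of Lemma \ref{l:rel}(c). The expansion can be differentiated in $t$ exactly as in $x$. Hence there is $P'$ such that, for small $\|\mu'\|_{C^{P'}}$,
\[
\|(\mathcal S_{\mu+\mu'}-\Sm)f\|_{H^q(D_2)}\le C\|\mu'\|_{C^{P'}}\|f\|_{k,q}.
\]
So \eqref{main} persists under small perturbations. \eop

\subsection{Bounded Attenuations}

Call a star \textbf{non-degenerate} if, for each non-empty $J$, the gradient $\nabla w_1^J$ has no complex zero outside the hyperplanes $\gamma_j\cdot\zeta=0$, $j\in J$.

For any given directions, this holds for all weights outside a proper algebraic set. Indeed, suppose the rays in $J$ span a space of dimension $n_J$. The equation $\nabla w_1^J(\zeta)=0$ imposes $n_J$ independent linear conditions on the weights, and up to scaling it depends on only $n_J-1$ parameters in $\zeta$.

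\begin{theorem}\label{t:rough}
Consider a non-degenerate star in $\R^n$ and arbitrary $\mu_1,\dots,\mu_m\in L^\infty(\R^n)$. Then $g=\sum_jc_j\mathcal X_{\gamma_j}^{\mu_j}f$ on $D_2$ determines $f\in L^2(K)$. With $\chi$ as in \eqref{cut},
\[
\|f\|_{H^{-1}}\le C\big(\|\rho\,\widehat{\chi g}\|+\|g\|_{L^2(D_2)}\big)<\infty .
\]
\end{theorem}

\pf First, $|\nabla w_1(\zeta)|\ge c\,(\min_j|\gamma_j\cdot\zeta|)^{-2}$. Otherwise, by homogeneity, $\nabla w_1\to0$ along a sequence on which this minimum is $1$. The rays for which $\gamma_j\cdot\zeta$ stays bounded along a subsequence would then violate non-degeneracy.

Let $v_j=\chi u_j$ and $h_j=\chi_jg-\mu_jv_j$. As in \eqref{cut}, $-\partial_{\gamma_j}v_j=f+h_j$. Thus
\[
\hat v_j=\frac{i(\hat f+\hat h_j)}{\gamma_j\cdot\zeta},\qquad
w_1\hat f=-i\,\widehat{\chi g}-\sum_j\frac{c_j\hat h_j}{\gamma_j\cdot\zeta}.
\]
In particular $\rho\hat v_j\in L^2$, so $G=\|\rho\,\widehat{\chi g}\|+\|g\|_{L^2(D_2)}$ is finite.

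Choose $\theta$ with all $\gamma_j\cdot\theta\ne0$. For large $R$ put
\[
\Phi(\eta)=R^{-2}|\eta-R^3\theta|^2,\qquad N(\eta)=e^{-\Phi(\eta)}\sum_j\|\hat v_j(\cdot+i\eta)\| .
\]
The $v_j$ are supported in $D_2$, so $N$ attains its maximum at a point $\eta$ with $|\eta-R^3\theta|\le CR^2$. There $\rho(\xi+i\eta)\ge cR^3$. Define $E$ as in Step 2 above. Again $|E(\xi+i\eta')|\le Ce^{-\Phi(\eta')}$ for $|\eta'-\eta|_\infty\le R$.

We use Malgrange's inequality \cite[Section 7.3]{H1}. For a polynomial $p$ of degree at most $m$ and an entire function $F$, it states that $|F(\zeta)|\max|p|\le C\operatorname{avg}|pF|$, with $C=C(m,n)$. Both the maximum and the average are over the polydisc of radius $R$ around $\zeta$.

On this polydisc the denominator of $w_1$ has essentially constant size, and $\max|w_1|\ge cR|\nabla w_1(\zeta)|\ge cR\rho^{-2}$. Taking $F=E\hat f$, we find
\[
|E\hat v_j|(\zeta)\le\frac CR\operatorname{avg}\Big(|E|\,\rho\,|\widehat{\chi g}|+|E|\sum_i|\hat h_i|\Big).
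\]
Take $L^2$ norms in $\xi$, and use Plancherel's theorem and \eqref{shift}. The result is $N(\eta)\le CR^{-1}N(\eta)+C_RG$. For large $R$ this gives $\sum\|v_j\|_{L^2}\le CG$. Finally, $f=-\partial_{\gamma_1}v_1-h_1$. \eop

\section{Exact Inversion for V-Lines and Cones}\label{s:inv}

For two rays there is a closed formula, valid for smooth $\mu$ of any sign. When $\mu=0$ it reduces to the formula in \cite{AL1}. The reduction to a transport equation is in the spirit of \cite{AMZ,KK}.

\begin{theorem}\label{t:V}
Let $m=2$ and $\gamma_1\ne\pm\gamma_2$. Write $c_2\gamma_1+c_1\gamma_2=\beta\gamma_0$ with $|\gamma_0|=1$ and $\beta>0$, and let $\mu_0=(c_1+c_2)\mu/\beta$. Then for $f\in C_c^\infty$,
\[
f=\beta^{-1}(\mu-\partial_{\gamma_1})\,\mathcal X_{\gamma_0}^{\mu_0}\,(\mu-\partial_{\gamma_2})\,\Sm f .
\]
\end{theorem}

\pf By \eqref{system}, $L_2g=(c_1L_2+c_2L_1)u_1=\beta(\mu_0-\partial_{\gamma_0})u_1$. The support of $u_1$ meets each line parallel to $\gamma_0$ in a bounded set. Hence $u_1=\beta^{-1}\mathcal X^{\mu_0}_{\gamma_0}L_2g$, and $f=L_1u_1$. \eop

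One can also allow general weights, and circular cones in any dimension. Let $0<\varphi<\pi/2$, $\mathcal K=\{u\in\R^n:u_n=|u|\cos\varphi\}$, and
\[
\mathcal C_Bf(x)=\int_{\mathcal K}B(x,x+u)f(x+u)\,dS(u),
\]
where $B\in C^\infty(\R^{2n})$ and $B(y,y)\ne0$ on $K$. For $n=2$ this is a weighted V-line transform. Attenuation corresponds to the smooth weight
\[
B(x,y)=\exp\Big(-\frac{y_n-x_n}{\cos\varphi}\int_0^1\mu(x+t(y-x))\,dt\Big).
\]

Let $\zeta=(\bar\xi,\xi_n+is)$ with $s>0$, and $z=s-i\xi_n$. The formula for the Poisson kernel gives
\[
Y(\zeta):=\int_{\mathcal K}e^{iu\cdot\zeta}\,dS(u)=c_{n,\varphi}\,z\,\big(z^2+|\bar\xi|^2\tan^2\varphi\big)^{-n/2},\qquad c_{n,\varphi}>0 .
\]
Take any $\chi\in C_c^\infty$ equal to $1$ near $K$. For $g$ in the range of $\mathcal C_B$ define
\[
\mathcal Pg(y)=\frac{1_K(y)}{(2\pi)^nB(y,y)}\int_{\R^n}e^{iy\cdot\zeta}\,\frac{\widehat{\chi g}(\zeta)}{Y(\zeta)}\,d\xi .
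\]
The integral is understood as a distribution, and by Cauchy's theorem it does not depend on $s$. The proof below shows that it is locally in $L^2$.

\begin{theorem}\label{t:cone}
For $f\in L^2(K)$ and $g=\mathcal C_Bf$ we have, with convergence in $L^2(K)$,
\[
f=\sum_{l=0}^\infty(\mathrm{Id}-\mathcal P\mathcal C_B)^l\,\mathcal Pg .
\]
\end{theorem}

\pf Put $b(y,u)=\chi(y)\chi(y-u)B(y-u,y)$, which lies in $C_c^\infty(\R^{2n})$, and write $b(y,u)=\int\check b(y,\xi')e^{iu\cdot\xi'}d\xi'$. By Fubini's theorem,
\[
\frac{\widehat{\chi g}(\zeta)}{Y(\zeta)}=\big\langle f,\big(B(y,y)+e_s(y,\xi)\big)e^{-iy\cdot\zeta}\big\rangle,\quad
e_s=\int\check b(y,\xi')\Big(\frac{Y(\zeta+\xi')}{Y(\zeta)}-1\Big)d\xi' .
\]
The factors $z$ and $z\pm i|\bar\xi|\tan\varphi$ have real part $s$ and are Lipschitz in $\xi$. So for $s\ge1$ the last bracket is at most $Cs^{-1}(1+|\xi'|)^{n+1}$ in modulus. Hence all $y$-derivatives of $e_s$ are $O(1/s)$.

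By Lemma \ref{l:mult}, $\mathrm{Id}-\mathcal P\mathcal C_B$ has norm $O(1/s)$ with respect to the norm $\|e^{sy_n}f\|_{L^2}$ on $L^2(K)$. For large $s$ the Neumann series converges in this equivalent norm. \eop

\section{Zeros of $e_r(y_1,\dots,y_m)$ for Even $r$}\label{s:conf}

Let $e_r$ denote the elementary symmetric polynomial of degree $r$. Conflitti \cite{Co} conjectured the following statement, and the case $r=m-1$ was proved in \cite{AL}. For uniform weights, the fact that $w_1$ and $w_2$ have no common real zero is a statement about $e_{m-1}$ and $e_{m-2}$. Its classical analogue in other degrees gives the whole conjecture.

\begin{theorem}
If $r\ge2$ is even, then $e_r^{-1}(0)\subset\R^m$ contains no vector subspace of dimension $r$.
\end{theorem}

\pf Suppose $V$ is such a subspace, so that $r\le m$. Let $y\in V$ satisfy $e_{r-1}(y)=0$, and put $p(t)=\prod_j(t+y_j)$. Then $0$ is a multiple root of $p^{(m-r)}$. By Rolle's theorem, a multiple root of the derivative of a real-rooted polynomial is a root of that polynomial. Applying this repeatedly, we see that $p$ vanishes at $0$ to order at least $m-r+2$. Thus $y$ has at most $r-2$ non-zero coordinates.

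So the zeros of $e_{r-1}$ in $V$ lie in finitely many subspaces of codimension at least two. A generic plane in $V$ meets these only at the origin. But $e_{r-1}$ is odd, so it has a non-zero root in every plane. \eop

\section{Additional Remarks}\label{s:rem}

\begin{enumerate}
\item Positivity cannot be omitted from Theorem \ref{t:main}. Suppose the star is symmetric and $\mu$ vanishes on a ball. If $\phi$ is supported in that ball, then $f=\partial_{\gamma_1}\cdots\partial_{\gamma_m}\phi$ satisfies $\Sm f=0$.

\item If the weights have one sign, $\mu\ge0$ everywhere and $\mu>0$ on $K$, injectivity on $L^2(K)$ also follows from the inequality $\operatorname{Re}\int f\bar u_j\ge\int\mu|u_j|^2$. That argument does not apply to weights of mixed signs.

\item For $n\ge3$ we do not know whether every degenerate star is injective for every smooth positive $\mu$ and every $K$. The part of our proof that is specific to the plane is the control of the roots in Lemma \ref{l:roots}.

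\item For three or more rays our reconstruction is the series of Corollary \ref{c:rec}. We do not know a closed formula comparable to that of Theorem \ref{t:V}.
\end{enumerate}

\end{document}
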